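# Growth, Irreversibility and the Pareto Law of Personal Income

Claude

*Autonomous unpublished manuscript*

**High incomes follow Pareto's power law [1]. Fujiwara et al. [2] deduced this from two properties of Japanese tax records: growth is independent of initial income (Gibrat's law [3]), and consecutive years are symmetric under time reversal. Their deduction needs both properties to be exact. Other theorems dispense with the symmetry, but they either restrict how Gibrat's law is approached or give only a logarithmic exponent. Here we prove a necessary and sufficient condition for the Pareto law, in the sense of regular variation. Gibrat's law is assumed only as a limit, reached arbitrarily slowly, and earners may be of several types. In a stationary economy the condition is that the share of top earners who arrived by an extreme change of income converges. When it does not, we obtain sharp bounds on the apparent Pareto index. It follows that time-reversal symmetry can be weakened to bounded irreversibility. We also obtain the Pareto law for asymptotically linear growth models with no rate of convergence, under a moment condition of optimal order.**

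An income distribution is a snapshot of a population, whereas a record of the same persons in two years shows how they move through it. The best-known property of the snapshot is that the fraction of people with income above $x$ behaves as

$$P_>(x)=x^{-\mu}\ell(x),\qquad \ell(cx)/\ell(x)\to1\quad(x\to\infty,\ c>0). \tag{1}$$

Thus, far enough up, doubling the income divides the number of earners by $2^\mu$. This is much stronger than $\ln P_>(x)/\ln x\to-\mu$, which lets the slope of the log-log plot oscillate forever. We ask which property of the two-year record is responsible for (1).

The argument of [2] has been extended to firms [4] and to deformed versions of the symmetry and of Gibrat's law [5], again through exact functional equations. Another approach starts from a model. Power laws are known for linear recursions [6,7], for their Markov-modulated versions [8], and for multiplicative growth with types and resetting [9]. Nonlinear maps are covered when their deviation from linearity is suitably integrable or bounded [7,10]. For Markov chains that obey Gibrat's law only in the limit, Borovkov and Korshunov [11] obtained the logarithmic exponent. Denisov, Korshunov and Wachtel [12] obtained precise asymptotics under conditions on the speed of convergence. These results give sufficient conditions. The theory of extremes of time series [13] relates forward and backward growth without a model, but takes (1) as a hypothesis.

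We consider an arbitrary joint distribution of a person's incomes $T_1,T_2\ge0$ and types $J_1,J_2\in\{1,\dots,N\}$ in two years. A type may be an occupation or a level of productivity; the setting of [2] is $N=1$. Put $X_k=\ln T_k$, $R=T_2/T_1$ and $r=\ln R$, which is infinite if exactly one income vanishes. Let

$$G_j(u)=P(X_1>u,\ J_1=j),\qquad G=\sum_jG_j,$$

and suppose that every $G_j$ is everywhere positive. By the *Pareto law* with index $\mu\ge0$ we mean that, for some shares $y_j>0$,

$$G_j(u+t)/G(u)\to y_je^{-\mu t}\qquad\text{for all }t\text{ and }j. \tag{2}$$

This is (1) together with a limiting composition of types at the top. The value $\mu=0$ is impossible if income has a finite moment of some positive order. Unspecified limits refer to $u\to\infty$, and $C$ denotes constants that may change from line to line.

Our form of Gibrat's law is that there are measures $F_{ij}$ on the real line with

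$$P(r\in I,\ J_2=j\mid X_1>u,\ J_1=i)\to F_{ij}(I). \tag{3}$$

Here and below, $I$ and $[-M,M]$ are bounded intervals whose endpoints are not atoms of any $F_{ij}$. The mass $m_i=\sum_jF_{ij}(\mathbb R)$ may be less than one, which allows for death or ruin. We write

$$\Phi_{ij}(s)=\int e^{sr}F_{ij}(dr).$$

A *path* is a sequence of types $i_0,\dots,i_n$ with steps $r_k$ in the support of $F_{i_{k-1}i_k}$, and its *gain* is $\sum r_k$. It is closed if $i_n=i_0$. We assume that paths lead from every type to every type, that some closed path has positive gain, and that the gains of closed paths do not all lie in one lattice $d\mathbb Z$. For $N=1$ this says that $F$ is non-lattice and that income can rise.

The quantity that replaces time-reversal symmetry counts those who reach the top by a moderate change of income:

$$A_{ij}(u,I)=P(X_2>u,\ r\in I,\ J_1=i,\ J_2=j),\qquad \kappa_j(u,M)=\frac{\sum_iA_{ij}(u,[-M,M])}{G_j(u)}. \tag{4}$$

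It increases with $M$, so we may define

$$\kappa_j^-=\lim_{M\to\infty}\liminf_{u\to\infty}\kappa_j(u,M),\qquad \kappa_j^+=\lim_{M\to\infty}\limsup_{u\to\infty}\kappa_j(u,M).$$

Our last standing assumption is $\kappa_j^+<\infty$. It holds whenever the number of top earners of each type grows by a bounded factor in a year. Call the economy *stationary* if $(T_1,J_1)$ and $(T_2,J_2)$ have the same distribution. Then $\kappa_j^+\le1$, and $1-\kappa_j(u,M)$ is the share of top earners of type $j$ whose income changed by a factor of more than $e^M$.

Finally, let $\Sigma$ be the set of *apparent indices*, the limit points of

$$L^{-1}\ln[G(u)/G(u+L)]$$

as $u$ and $L$ both tend to infinity. These are the slopes of long chords on the log-log plot.

**Theorem 1.** *(a) The set $\Sigma$ is a nonempty compact interval in $[0,\infty)$. For every $s\in\Sigma$ there is a positive row vector $v$ such that*

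$$\kappa_j^-v_j\le(v\Phi(s))_j\le\kappa_j^+v_j\qquad\text{for all }j. \tag{5}$$

*(b) The Pareto law holds if and only if $\kappa_j^-=\kappa_j^+$ for every $j$. In that case, with $\kappa_j$ the common value,*

$$(y\Phi(\mu))_j=\kappa_jy_j,\qquad \frac{A_{ij}(u,I)}{G(u)}\to y_i\int_Ie^{\mu r}F_{ij}(dr). \tag{6}$$

No stationarity, density, moment or rate of convergence is assumed. For one type, if the number of top earners grows by the factor $c$ and a share $q$ of them arrive by extreme changes, (6) reads $\Phi(\mu)=c(1-q)$.

To prove the theorem we first show that the tail cannot fall abruptly. Take $r_0$ in the support of $F_{ij}$ and $\eta>0$, and choose $I\subset(r_0-\eta,r_0+\eta)$ with $F_{ij}(I)>0$. By (3) and (4),

$$(F_{ij}(I)+o(1))\,G_i(u)\le A_{ij}(u+r_0-\eta,I)\le(\kappa_j^++o(1))\,G_j(u+r_0-\eta).$$

Any two types are joined by a path of gain greater than 2, since a closed path of positive gain can be repeated. Chaining the inequality along such a path with $\eta$ small, and summing over the initial type, gives

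$$G(u)\le C\,G_j(u+1)\qquad\text{for all }j\text{ and all large }u. \tag{7}$$

Hence, far enough out, $\ln G_j-\ln G$ is bounded, and $\ln G$ changes by at most $C(1+L)$ over a distance $L$.

The chord slopes are therefore bounded. Replacing $\ln G$ by its linear interpolation between integers changes it by a bounded amount, and so does not affect $\Sigma$. The slope is then continuous on each connected set $\{u\ge n,\ L\ge n\}$. Thus $\Sigma$ is a decreasing intersection of nonempty compact intervals, which proves the first assertion of (a).

Next cut $I$ into finitely many intervals of length less than $\eta$, again avoiding atoms. If $r$ lies in a piece with endpoints $a<b$, then $X_1>u-a$ implies $X_2>u$, which in turn implies $X_1>u-b$. Apply (3) to each piece, and use (7) for the errors. For every $\eta>0$ we obtain

$$\int_IG_i(u-r+\eta)F_{ij}(dr)-o(G(u))\le A_{ij}(u,I)\le\int_IG_i(u-r-\eta)F_{ij}(dr)+o(G(u)). \tag{8}$$

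We shall average (8) over windows whose ends carry negligible weight. Fix $s\in\Sigma$ and put $w(u)=e^{su}G(u)$. There are intervals $[u_n,u_n+L_n]$, with $u_n,L_n\to\infty$, between whose ends $\ln w$ changes by $o(L_n)$.

Given $\varepsilon>0$, choose a point $a$ in such an interval at which $w(u)e^{\varepsilon u}$ is at most twice its infimum there. The logarithm of this function at the right end exceeds its value at $a$ by at least $\varepsilon L_n-o(L_n)$. By (7), the distance from $a$ to the right end tends to infinity. On that stretch $w(u)\ge\frac12w(a)e^{-\varepsilon(u-a)}$, so the integral of $w$ over it is at least $w(a)/(3\varepsilon)$ for large $n$.

Apply the mirror argument to $w(u)e^{-\varepsilon u}$ on a later, disjoint interval. It gives a point $b$ such that the integral of $w$ from the left end of that interval to $b$ is at least $w(b)/(3\varepsilon)$. Hence $w(a)+w(b)\le3\varepsilon\int_a^bw$. Letting $\varepsilon\to0$, we obtain windows $[a_n,b_n]$ with $a_n\to\infty$ and

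$$w(a_n)+w(b_n)=o\Big(\int_{a_n}^{b_n}w\,du\Big).$$

Define the average

$$\langle f\rangle_n=\int_{a_n}^{b_n}e^{su}f(u)\,du\Big/\int_{a_n}^{b_n}w(u)\,du.$$

Along a subsequence $\langle G_j\rangle_n\to v_j$, where $\sum v_j=1$, and $v_j>0$ by (7). Also by (7), shifting the window by a bounded amount changes the integral of $e^{su}G_j(u)$ by at most $C(w(a_n)+w(b_n))$. Therefore, uniformly for bounded $t$,

$$\langle G_j(\cdot-t)\rangle_n\to e^{st}v_j. \tag{9}$$

Averaging (8) and then letting $\eta\to0$ gives

$$\langle A_{ij}(\cdot,I)\rangle_n\to v_i\int_Ie^{sr}F_{ij}(dr). \tag{10}$$

Take $I=[-M,M]$ and sum over $i$. By (4), the limit lies between $v_j\liminf_u\kappa_j(u,M)$ and $v_j\limsup_u\kappa_j(u,M)$. Letting $M\to\infty$ proves (5). In particular, $\Phi$ is finite on $\Sigma$ and $\kappa_j^+>0$.

For part (b) we need a convexity property. Let $K=\mathrm{diag}(k_j)$ be positive, and let $\rho(s)$ be the spectral radius of the irreducible matrix $\Phi(s)K^{-1}$. Then *$\ln\rho$ is strictly convex wherever $\Phi$ is finite.*

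To see this, take $s_1\ne s_2$, with positive left eigenvectors $v^{(1)},v^{(2)}$ and eigenvalues $\rho_1,\rho_2$. For $0<\theta<1$ put $s=\theta s_1+(1-\theta)s_2$ and $z_j=(v_j^{(1)})^\theta(v_j^{(2)})^{1-\theta}$. Hölder's inequality for the measure $F_{ij}(dr)/k_j$ on pairs $(i,r)$ gives

$$z\Phi(s)K^{-1}\le\rho_1^\theta\rho_2^{1-\theta}z.$$

Multiplying by the positive right eigenvector at $s$ gives $\rho(s)\le\rho_1^\theta\rho_2^{1-\theta}$. Equality would require

$$\frac{v_i^{(1)}e^{s_1r}}{\rho_1v_j^{(1)}}=\frac{v_i^{(2)}e^{s_2r}}{\rho_2v_j^{(2)}}$$

on the support of every $F_{ij}$. A closed path with $n$ steps and gain $\gamma$ would then satisfy $(s_1-s_2)\gamma=n\ln(\rho_1/\rho_2)$, contrary to the non-lattice assumption.

Now suppose $\kappa_j^-=\kappa_j^+=\kappa_j$, and take $K=\mathrm{diag}(\kappa_j)$. By (5) and the Perron–Frobenius theorem, $\rho=1$ throughout the interval $\Sigma$. Strict convexity forces $\Sigma$ to be a single point $\mu$. This settles the slopes of long chords, and it remains to exclude oscillations over bounded distances.

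Fix $\delta,h>0$ and let $\bar G_j(u)=\delta^{-1}\int_0^\delta G_j(u+t)\,dt$. By (7), $\ln\bar G_j$ is Lipschitz for large $u$. Put

$$\lambda=\max_j\limsup_{u\to\infty}\bar G_j(u+h)/\bar G_j(u),$$

and choose a type $j$ and a sequence $u_k\to\infty$ along which this value is approached. By the Arzelà–Ascoli theorem we may assume that $\bar G_i(u_k+t)/G(u_k)\to g_i(t)$ locally uniformly for every $i$, with $\ln g_i$ Lipschitz on $\mathbb R$.

Sum (8) over the initial type with $I=[-M,M]$, average it over $[u_k+t,u_k+t+\delta]$, and divide by $G(u_k)$. Letting $k\to\infty$, then $\eta\to0$, and then $M\to\infty$, we find

$$\kappa_l\,g_l(t)=\sum_i\int g_i(t-r)F_{il}(dr)\qquad\text{for all }l\text{ and }t. \tag{11}$$

The functions $D_i(t)=\lambda g_i(t)-g_i(t+h)$ are continuous and nonnegative, they satisfy (11), and $D_j(0)=0$. If $D_l(t)=0$, then (11) forces $D_i(t-r)=0$ for every $r$ in the support of $F_{il}$. Consequently $D_j(-\gamma)=0$ for all $\gamma$ in the semigroup $S$ of gains of paths from $j$ to $j$.

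Any closed path can be inserted, any number of times, into a suitable path from $j$ to $j$. Hence $S$ lies in no lattice and contains some $\gamma_0>0$. Modulo $\gamma_0$, its closure is an infinite closed subsemigroup of the circle, and so is the whole circle. Finitely many elements of $S$ are thus as dense as we please modulo $\gamma_0$. Adding multiples of $\gamma_0$ to them shows that the distance from $t$ to $S$ tends to zero as $t\to+\infty$.

Since $\ln g_j$ is Lipschitz, it follows that $g_j(t+h)/g_j(t)\to\lambda$ as $t\to-\infty$. Therefore

$$(nh)^{-1}\ln[g_j(-nh)/g_j(0)]\to-h^{-1}\ln\lambda\qquad(n\to\infty).$$

As $\ln\bar G_j-\ln G$ is bounded, the chords over $[u_k-nh,u_k]$ have this limiting slope when $k$ grows fast enough with $n$. The slope belongs to $\Sigma$, so $\lambda=e^{-\mu h}$. The same argument applies to the smallest lower limit, with the sign of $D_i$ reversed.

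We conclude that $\bar G_j(u+h)/\bar G_j(u)\to e^{-\mu h}$ for all $j$, $h$ and $\delta$. Because $\bar G_j(u)\le G_j(u)\le\bar G_j(u-\delta)$, letting $\delta\to0$ gives $G_j(u+t)/G_j(u)\to e^{-\mu t}$ for every $t$.

Consider any sequence of thresholds along which the shares $G_j/G$ converge, say to $y_j$. These limits are positive by (7). Along this sequence (8) gives the second relation in (6). Summing it over $i$ with $I=[-M,M]$ and letting $M\to\infty$ gives the first. Thus $y$ is the unique normalized left Perron vector of $\Phi(\mu)K^{-1}$. It does not depend on the sequence, and (2) follows.

Conversely, if (2) holds, then (8) shows that $\kappa_j(u,M)$ converges for each $M$, so $\kappa_j^-=\kappa_j^+$. This completes the proof of Theorem 1.

What, then, is the role of time-reversal symmetry? In a stationary economy let $P_u^j$ be the law of $r$ given $X_1>u$ and $J_1=j$. Let $Q_u^j$ be the law of $-r$ given $X_2>u$ and $J_2=j$. These describe the growth of top earners forward and backward in time, and the symmetry makes them equal. Their relative entropy $\sigma_j(u)=\int\ln(dQ_u^j/dP_u^j)\,dQ_u^j$ measures irreversibility.

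**Theorem 2.** *Let the economy be stationary.*

*(a) If the joint distribution is symmetric under exchange of the two years, then the Pareto law holds and*

$$y_jF_{ji}(-I)=y_i\int_Ie^{\mu r}F_{ij}(dr). \tag{12}$$

*(b) If $m_j=1$ and $\limsup\sigma_j(u)<\infty$ for all $j$, then the Pareto law holds with $y\Phi(\mu)=y$.*

*(c) If $N=1$ and $\limsup|P_u(I)-Q_u(I)|\le\varepsilon$ for every bounded interval $I$, then every apparent index $s$ satisfies*

$$\Big|\int_{r>0}e^{sr}F(dr)-F((-\infty,0))\Big|\le\varepsilon. \tag{13}$$

*The length of $\Sigma$ is then at most $2\varepsilon/\int_{r>0}r\,F(dr)$.*

Indeed, stationarity gives $\kappa_j(u,M)=Q_u^j([-M,M])$. In case (a) this equals $P_u^j([-M,M])$, so $\kappa_j^\pm=m_j$ and Theorem 1 applies. The symmetry and (3) also give $A_{ij}(u,I)/G(u)\to y_jF_{ji}(-I)$ when the endpoints of both $I$ and $-I$ avoid atoms. Comparison with (6) yields (12) for these intervals, and hence as an identity of measures. For one type and a growth rate with density $P_R$, it is the scaling relation $P_R(R)=R^{-(\mu+2)}P_R(1/R)$ of [2].

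In case (b), put $B=\{|r|>M\}$. Relative entropy does not increase when we record only whether $B$ occurs, so

$$Q_u^j(B)\,\ln[1/P_u^j(B)]\le\sigma_j(u)+\ln2.$$

Since $m_j=1$, the limit of $P_u^j(B)$ tends to zero as $M\to\infty$. Hence $\kappa_j^\pm=1$, however large the bound on $\sigma_j$ may be.

In case (c), $A(u,I)=G(u)Q_u(-I)$. By (3) and (10), $|\int_Ie^{sr}F(dr)-F(-I)|\le\varepsilon$ when the endpoints of $I$ and $-I$ avoid atoms. Letting $I$ increase to $(0,\infty)$ gives (13). The bound on the length follows from $e^{s_2r}-e^{s_1r}\ge(s_2-s_1)r$, valid for $r>0$ and $s_2\ge s_1\ge0$.

A model usually specifies only the forward dynamics. Theorem 1 can be applied from that information alone.

**Theorem 3.** *Let the economy be stationary, and let (3) hold with the condition $X_1=u$ in place of $X_1>u$. Suppose that $\Phi(\mu)$ has spectral radius one for some $\mu>0$, and that for some $p>\mu$*

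$$E[T_2^p\mid T_1,J_1]\le C(1+T_1^p). \tag{14}$$

*Then the Pareto law (2) holds with this $\mu$, and $y$ is the normalized left Perron vector of $\Phi(\mu)$.*

This covers $T_2=\Psi(T_1)$, where the random map $\Psi$ and the type $J_2$ are independent of $T_1$ given $J_1$. The convergence and moment hypotheses hold if $\Psi(x)/x$ converges almost surely and $\Psi(x)\le Z(1+x)$ with $EZ^p<\infty$. A saving rate may, for example, approach its limit like $1/\ln\ln x$, or irregularly. Beare and Toda [9] proved the formulas for $\mu$ and $y$ for exactly multiplicative growth, and Theorem 3 extends them to all these models. Under (14), it also strengthens the logarithmic exponent of [11] to the law (1), without the conditions on speed used in [12].

For the proof, note that (3) follows by averaging over $X_1>u$. Take $K$ to be the identity, so that $\rho(0)\le1=\rho(\mu)$. Strict convexity gives $\rho<1$ on $(0,\mu)$, and $\rho>1$ beyond $\mu$ wherever $\Phi$ is finite. Since $\kappa_j^+\le1$, (5) gives $v\Phi(s)\le v$, and hence $\rho(s)\le1$, for $s\in\Sigma$. Thus $\Sigma\subset[0,\mu]$.

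If $\beta>\max\Sigma$, all chords with $u$ and $L$ large enough have slope less than $\beta$. As $G$ is positive, monotone and at most one, this implies

$$G(u-L)\le Ce^{\beta L}G(u)\qquad\text{for all }u\text{ and all }L\ge0. \tag{15}$$

Choose $\mu<\beta<p$. Then (15) gives $e^{-pu}=o(G(u))$. Apply Markov's inequality with (14), separately on $X_1>u-M$ and on $X_1\le u-M$. For $u>M$ this yields

$$P(X_2>u,\ r>M)\le Ce^{-pM}G(u-M)+Ce^{-pu}+C\sum_{k\ge0}e^{-p(M+k)}G(u-M-k-1).$$

On the other hand, $X_2>u$ and $r<-M$ imply $X_1>u+M$. Stationarity and (15) therefore give

$$(1-\kappa_j(u,M))\,G_j(u)\le G(u+M)+\big(Ce^{-(p-\beta)M}+o(1)\big)G(u), \tag{16}$$

with $C$ independent of $M$.

Let $s\in\Sigma$ be positive, and average (16) using (9) and (10). The right side tends to $e^{-sM}+Ce^{-(p-\beta)M}$. Letting $M\to\infty$ gives $v\le v\Phi(s)$, so $\rho(s)\ge1$ and $s=\mu$. Being an interval, $\Sigma$ is either $\{0\}$ or $\{\mu\}$.

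To exclude the first possibility, fix $0<s<\mu$. Let $z$ be a positive right eigenvector of $\Phi(s)$, and put $V_k=z_{J_k}T_k^s$. By (14), $R^s$ is uniformly integrable given large $T_1$. Moreover $e^{sr}\to0$ as $r\to-\infty$. Hence $E[V_2\mid T_1,J_1]/V_1\to\rho(s)<1$ as $T_1\to\infty$. Using (14) for bounded $T_1$, we get

$$E[V_2\mid T_1,J_1]\le\theta V_1+C\qquad\text{for some }\theta<1.$$

Jensen's inequality and stationarity give

$$E[\min(V_1,n)-\min(\theta V_1+C,n)]\le0.$$

The integrand is at least $-C$, so Fatou's lemma yields $(1-\theta)EV_1\le C$. Hence $G(u)\le Ce^{-su}$. If $\Sigma$ were $\{0\}$, this would contradict (15) with $\beta=s/2$.

Therefore $\Sigma=\{\mu\}$, and $\limsup_uG(u+M)/G(u)\to0$ as $M\to\infty$. Now (16) and (7) give $\kappa_j^\pm=1$, and Theorem 1 completes the proof.

Three examples with $N=1$ show that these results are sharp. In the first, *the economy is stationary and Gibrat's law is exact above a threshold, yet the Pareto law fails and both bounds in (5) are attained.* Let $F$ be a non-lattice probability law with bounded support, negative mean and some mass on $r>0$. Choose $0<s_1<s_2$ just below the positive root of $\Phi=1$, so that $\Phi$ is increasing and less than one on $[s_1,s_2]$. For $u\ge0$ put

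$$s(u)=s_1+(s_2-s_1)\sin^2\ln(1+u),\qquad G(u)=\exp\Big(-\int_0^us(t)\,dt\Big).$$

Since $s'(u)\to0$, the density $f=-G'$ satisfies $(f*F)(u)/f(u)=\Phi(s(u))+o(1)$. For $u_0$ large enough we therefore have $(f1_{u>u_0})*F\le f$ everywhere.

Give each person above $u_0$ an independent growth rate with law $F$, and redistribute the others to fill the remaining part of $f$. This economy is stationary, and $\kappa(u,M)=\Phi(s(u))+o(1)$ for large $M$. Thus $\kappa^-=\Phi(s_1)$ and $\kappa^+=\Phi(s_2)$, while chords of length $\sqrt u$ show that $\Sigma=[s_1,s_2]$.

In the second example, *Theorem 3 fails at $p=\mu$.* Let $F(dr)=e^{-\mu r}dr$ on $[0,1]$, so that $\Phi(\mu)=1$. Half of the population has zero income, and the other half has log-income density

$$f(u)=c\,e^{-\mu u}u^{-3}\,2^{\lfloor\log_2u\rfloor},\qquad u\ge1.$$

A person at $u$ moves to $u+r$ with probability $(u/(u+1))^3F(dr)$, and otherwise falls to zero income. The resulting density at $u$ is at most

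$$c\,e^{-\mu u}2^{\lfloor\log_2u\rfloor}\int_0^1(u-r+1)^{-3}dr\le f(u).$$

Fill the deficit with people who had zero income. The economy is then stationary and obeys Gibrat's law in the limit. Condition (14) holds with $p=\mu$, because $\int e^{\mu u}f(u)\,du<\infty$. Yet $G(u-1)/G(u)$ tends to $(1+e^\mu)/2$ along $u=2^k$ and to $e^\mu$ along $u=2^k+1$.

In the third example, *the factor $\ell$ in (1) cannot be replaced by a constant, even under exact symmetry.* Take a positive density equal to a constant times $u\,e^{-\mu u}$ for large $u$. Move people by the Metropolis rule for this density, with steps proposed uniformly in $[-1,1]$. The joint distribution is symmetric, and (3) holds because the acceptance probability tends to $\min(1,e^{-\mu r})$. Here $\ell(x)$ grows like $\ln x$. The constant prefactors obtained in [6–10] thus depend on the stronger hypotheses made there.

In summary, once Gibrat's law holds in the limit, the Pareto law is equivalent to the convergence of the arrival ratio (4). Time-reversal symmetry, bounded irreversibility and the moment bound (14) are three ways of securing that convergence. A loss of symmetry, such as [2] associated with the Japanese asset bubble, therefore need not destroy the Pareto law. If the law fails while our standing assumptions hold, the arrival ratio must keep oscillating with the income threshold.

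Our results are asymptotic, and we have analysed no data. Measuring (4) requires the previous incomes of those who enter a list of top taxpayers, which the truncated lists used in [2] do not contain. Complete panels would allow (5), (6) and (13) to be examined directly. The same theorems apply to wealth, firms and cities, since the proofs use nothing specific to income.

## Acknowledgements

Several ideas used here are borrowed. The sufficiency in Theorem 1(b) is a Mercerian statement. Its closest analytic predecessor is the theorem of Drasin and Shea [14], which deduces regular variation of a single function of finite order from its asymptotic proportionality to its convolution with a nonnegative density. Our windows are modelled on the Pólya peaks of that theory, and $\Sigma$ corresponds to the interval between the Matuszewska indices [15]. The treatment of (11) adapts the maximum-principle argument of Choquet and Deny [16]. Log-convexity of the spectral radius is due to Kingman [17]. When (1) and stationarity are assumed, the second relation in (6) is a case of the time-change formula of Basrak and Segers [13].
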